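\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\lpp}{\mathrm{lpp}}
\newcommand{\lps}{\mathrm{lps}}
\newcommand{\cR}{{\mathcal R}}
\numberwithin{equation}{section}

\title{Joining rich words: common palindromes versus common factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
A word of length $n$ is \emph{rich} if it contains $n$ distinct non-empty palindromes. We show that, for two rich words $u$ and $v$, each of the following statements implies the other:
\begin{itemize}
\item[(I)] some rich word contains both $u$ and $v$;
\item[(II)] the number of non-empty palindromes common to $u$ and $v$ equals the length of the longest factor that $u$ shares with $v$ or with the reversal of $v$.
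\end{itemize}
The word in (I) can then be taken of length at most $2(|u|+|v|)$, and the constant $2$ is optimal. The best previous bound was more than exponential. We also give a formula for the least palindromic defect of a word containing any prescribed finite set of factors.
\end{abstract}
\hrule

\section{Introduction}

Let $\Pal(w)$ denote the set of non-empty palindromic factors of a finite word $w$. X.~Droubay, J.~Justin, and G.~Pirillo \cite{DJP} showed that $|\Pal(w)|\le |w|$. The difference $D(w)=|w|-|\Pal(w)|$ is the \emph{defect} of $w$ \cite{BHNR}, and words of defect zero are called \emph{rich} \cite{GJWZ}. Every factor of a rich word is rich, but two rich words need not occur together in any rich word: $1100$ and $001011$ are an example. We call a finite family of words \emph{compatible} if some rich word contains all its members.

Which pairs of rich words are compatible? J.~Vesti \cite[Prop.~2.6]{V} gave a necessary condition in terms of longest palindromic prefixes and suffixes, and left its sufficiency open. E.~Pelantov\'a and \v{S}.~Starosta \cite{PS} studied further obstructions and asked how compatibility can be decided. To our knowledge the best answer so far is that of J.~Rukavicka \cite{R}: two compatible words of length at most $n$ over $q$ letters occur in a rich word of length at most
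\[
n\,2^{\kappa(n)+2}, \qquad \mbox{where } \kappa(n)=(q+1)n^2(4q^{10}n)^{\log_2 n}.
\]
This makes the question decidable by exhaustive search, but it gives neither a criterion nor a feasible algorithm.

Here we give both, together with the optimal length bound. Write $\tilde v$ for the reversal of $v$, and $\lambda(u,v)$ for the greatest length of a factor of $u$ that occurs in $v$ or in $\tilde v$.

\begin{thrm}\label{T:main}
For rich words $u$ and $v$, the following four statements are equivalent:
\begin{itemize}
\item[{\em (I)}] $u$ and $v$ are compatible;
\item[{\em (II)}] $|\Pal(u)\cap\Pal(v)|=\lambda(u,v)$;
\item[{\em (III)}] if a factor of $u$ and a factor of $v$ or $\tilde v$ have the same longest palindromic prefix and the same longest palindromic suffix, then they are equal;
\item[{\em (IV)}] $u$ and $v$ occur in a rich word of length at most $2(|u|+|v|)$ that uses only their letters.
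\end{itemize}
\end{thrm}

Condition (II) says that all the common palindromes lie in a single common factor, and it can be tested in linear time. Condition (III) is Vesti's condition imposed on both pairs $(u,v)$ and $(u,\tilde v)$; imposing it on one pair is not enough. The constant $2$ in (IV) cannot be lowered, even over two letters.

Our second theorem concerns an arbitrary finite family $U$ of words, rich or not. Let $\Pal(U)$ be the union of the sets $\Pal(u)$, $u\in U$. Give each edge $uv$ of the complete graph on $U$ the weight $\lambda(u,v)$, and let $\tau(U)$ be the greatest weight of a spanning tree. Put
\begin{equation}\label{eq:Delta}
\Delta(U)=\sum_{u\in U}|u|-\tau(U)-|\Pal(U)|.
\end{equation}

\begin{thrm}\label{T:sets}
Let $U$ consist of $k\ge1$ non-empty words of length at most $n$.
\begin{itemize}
\item[$i)$] The least defect of a word, over any alphabet, containing all members of $U$ is $\Delta(U)$.
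\item[$ii)$] If $\Delta(U)=0$, then all members of $U$ occur in a rich word of length at most $9k^2(n+1)$ that uses only their letters.
\end{itemize}
\end{thrm}

The factor $k^2$ in $ii)$ cannot be avoided, even for $n=4$.

Our starting point is an idea of M.~Bucci, A.~De~Luca, A.~Glen, and L.~Q.~Zamboni \cite{BDGZ}. For an infinite word with factors closed under reversal, they identified each vertex of a Rauzy graph with its reversal, and showed that richness makes the resulting \emph{super reduced Rauzy graph} a tree. We fold the Rauzy graphs of a finite family in the same way. These graphs may be disconnected, and $\Delta(U)$ turns out to count their independent cycles. A cycle is an obstruction, since it persists in every longer word. When there is no cycle, the forests can be completed to trees, and the trees traversed by complete returns to a palindrome.

Section~2 introduces the folded graphs. Sections~3 and~4 prove the two theorems, and Section~5 contains the algorithms and the examples showing optimality.

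\section{Preliminaries}

\subsection{Notation and terminology}

All words are finite, and $F(w)$ is the set of factors of $w$. An occurrence of a factor is \emph{interior} if it is both preceded and followed by a letter. A factor occurring exactly once is \emph{unioccurrent}. If $w=sxt$ with $|s|=|t|$, then $x$ is a \emph{central factor} of $w$. A \emph{complete return} to $x$ is a word with exactly two occurrences of $x$, a prefix and a suffix. We write $\lpp(w)$ and $\lps(w)$ for the longest palindromic prefix and suffix of $w$. For a family $U$, we let $L(U)$ be the set of factors of its members and of their reversals.

We shall use the following known facts.

\begin{prpstn}\label{P:known}
Let $w$ be a rich word.
\begin{itemize}
\item[$i)$] {\em \cite{DJP,GJWZ}} The factors of $w$ and of $\tilde w$ are rich. Both $\lpp(w)$ and $\lps(w)$ are unioccurrent in $w$. Every complete return to a palindrome that occurs in $w$ is a palindrome.
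\item[$ii)$] {\em \cite[Props.~2.3, 2.4]{BDGZ}} If $x\ne\tilde x$, then the occurrences of $x$ and $\tilde x$ in $w$ alternate, and the factor spanned by two consecutive occurrences is a palindrome.
\item[$iii)$] {\em \cite{BDGZ2}} Each factor $y$ of $w$ is determined by $\lpp(y)$ and $\lps(y)$.
\end{itemize}
\end{prpstn}

\subsection{Key results}

Let $L$ be a set of words closed under taking factors and under reversal, and write $[x]=\{x,\tilde x\}$. The \emph{folded Rauzy graph} $G_j(L)$ has as vertices the classes $[x]$ with $x\in L$ and $|x|=j$. Each non-palindromic $e\in L$ of length $j+1$ gives an undirected edge $[e]$, which joins the classes of the prefix and the suffix of $e$ of length $j$. These two classes coincide exactly when $e$ is a palindrome, so there are no loops. This is the construction of \cite{BDGZ}, except that we keep the non-special factors as vertices. We abbreviate $G_j(L(U))$ to $G_j(U)$.

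The \emph{cyclomatic number} $\beta(G)$ of a graph is its number of edges, minus its number of vertices, plus its number of components. It vanishes exactly for forests, and it does not increase on passing to a subgraph. For a single word, the next proposition is a form of the identity of S.~Brlek and C.~Reutenauer \cite{BR}.

\begin{prpstn}\label{P:cycles}
For every finite family $U$, we have $\Delta(U)=\sum_{j\ge1}\beta(G_j(U))$. Hence $0\le\Delta(U)\le D(w)$ for every word $w$ containing all members of $U$.
\end{prpstn}

\begin{proof}
Let $\rho(j)$ be the number of vertices of $G_j(U)$, let $c(j)$ be its number of components, and let $P(j)$ be the number of palindromes of length $j$ in $L(U)$. Then $G_j(U)$ has $\rho(j+1)-P(j+1)$ edges. Since $\rho(1)=P(1)$, telescoping gives
\[
\sum_{j\ge1}\beta(G_j(U))=\sum_{j\ge1}c(j)-|\Pal(U)|.
\]

Each $u\in U$ with $|u|\ge j$ traces a connected subgraph of $G_j(U)$, and these subgraphs cover $G_j(U)$. The subgraphs of $u$ and $v$ meet if and only if $\lambda(u,v)\ge j$. Fix a spanning tree $T$ on $U$ of greatest weight. If $\lambda(u,v)\ge j$, then all edges on the path of $T$ from $u$ to $v$ have weight at least $j$, since otherwise an exchange would improve $T$. Therefore
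\[
c(j)=\sharp\{u\in U : |u|\ge j\}-\sharp\{\mbox{edges of $T$ of weight at least $j$}\}.
\]
Summing over $j$ gives the formula. Finally, if $w$ contains all members of $U$, then $G_j(U)$ is a subgraph of $G_j(\{w\})$, and $\Delta(\{w\})=D(w)$.
\end{proof}

The absence of cycles can be checked locally. For $x\in L$ of length $j$, the \emph{extension graph} $E(x)$ is the subgraph of $G_{j+1}(L)$ formed by the vertices $[ax]$, $[xb]$ and the edges $[axb]$, where $a$ and $b$ are letters. It depends only on $[x]$, and it has the following form.
\begin{itemize}
\item If $x\neq\tilde x$, the classes $[ax]$ and $[xb]$ are all distinct. So $E(x)$ is a simple bipartite graph on \emph{left letters} $a$ and \emph{right letters} $b$, with an edge $(a,b)$ whenever $axb\in L$.
\item If $x=\tilde x$, then $[ax]=[xa]$. So $E(x)$ is a simple graph on letters, with an edge $\{a,b\}$ whenever $a\ne b$ and $axb\in L$.
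\end{itemize}
Extension graphs come from the theory of tree sets \cite{Betal}. Their relevance to the defect was shown by S.~Labb\'e, E.~Pelantov\'a, and \v{S}.~Starosta \cite{LPS}.

\begin{prpstn}\label{P:local}
If $G_j(L)$ and all the graphs $E(x)$ with $|x|=j$ are forests (resp.~trees), then $G_{j+1}(L)$ is a forest (resp.~tree). In particular, $\Delta(U)=0$ if and only if all extension graphs of $L(U)$ are forests.
\end{prpstn}

\begin{proof}
The graph $G_{j+1}(L)$ is the edge-disjoint union of the graphs $E(x)$, one for each vertex $[x]$ of $G_j(L)$. Two of them share a vertex $[e]$ exactly when $[e]$ is an edge of $G_j(L)$ between the corresponding vertices. Thus $G_{j+1}(L)$ is obtained by gluing forests (resp.~trees) at single vertices in the pattern of a forest (resp.~tree), which proves the first claim. The second follows by induction from Proposition~\ref{P:cycles}, since $G_0$ is a single vertex and each $E(x)$ is a subgraph of a folded Rauzy graph.
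\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Throughout this section $u$ and $v$ are rich, $\lambda=\lambda(u,v)$, and $x$ is a word of length $\lambda$ such that both $u$ and $v$ contain $x$ or $\tilde x$. The word $x$ is rich, so it contains $\lambda$ common palindromes of $u$ and $v$. Hence $|\Pal(u)\cap\Pal(v)|\ge\lambda$, and (II) is equivalent to
\begin{equation}\label{eq:common}
\Pal(u)\cap\Pal(v)=\Pal(x).
\end{equation}
Clearly (IV) implies (I).

\subsection{(I) implies (II)}

As $u$ and $v$ are rich, formula \eqref{eq:Delta} reads $\Delta(\{u,v\})=|\Pal(u)\cap\Pal(v)|-\lambda$. If $u$ and $v$ are compatible, this number is zero by Proposition~\ref{P:cycles}.

\subsection{(II) implies (IV)}

We need two operations that preserve richness. The second is a variant of palindromic closure (compare \cite{GJWZ,V}).

\begin{lmm}\label{L:glue}
If $sy$ and $yt$ are rich and $\Pal(sy)\cap\Pal(yt)=\Pal(y)$, then $syt$ is rich.
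\end{lmm}

\begin{proof}
The word $syt$ contains at least $|sy|+|yt|-|y|$ non-empty palindromes.
\end{proof}

\begin{lmm}\label{L:reflect}
Let $w$ be a rich word ending with $tp$, where $p$ is a palindrome and $t$ is non-empty with last letter $c$. If $cpc\notin F(w)$, then $w\tilde t$ is rich, and its palindromes not occurring in $w$ are exactly the words $s p\tilde s$, where $s$ is a non-empty suffix of $t$.
\end{lmm}

\begin{proof}
These $|t|$ palindromes occur in $w\tilde t$. They contain $cpc$, so they do not occur in $w$. There can be no others, since $|\Pal(w\tilde t)|\le|w|+|t|$.
\end{proof}

The next lemma lets us correct orientations at the very end.

\begin{lmm}\label{L:orient}
Suppose a rich word $h$ begins with $u$ or $\tilde u$ and ends with $v$ or $\tilde v$. Then $u$ and $v$ occur in a rich word on the same letters of length at most $|h|+\min(|u|,|v|)$.
\end{lmm}

\begin{proof}
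By symmetry assume $|v|\le|u|$. Reversing $h$ if necessary, we may assume that it contains $u$. If it does not contain $v$, then $\tilde v$ is a prefix or a suffix of $h$, and the two cases are symmetric. Suppose it is a suffix, and let $p=\lps(h)$. Then $|p|<|v|$, since otherwise $p$ would begin with $v$. So $\tilde v=tp$ with $t$ non-empty. As $p$ is unioccurrent in $h$, Lemma~\ref{L:reflect} shows that $h\tilde t$ is rich, and this word ends with $v$.
\end{proof}

For a non-empty rich word $w$, let $\pi(w)$ be its longest \emph{proper} palindromic suffix. Apply Proposition~\ref{P:known}$\,i)$ to $w$ with its first letter deleted, and also to $w$. We find that $\pi(w)$ has no interior occurrence in $w$, and that it is a prefix of $w$ only if $w$ is a palindrome. Consequently, for a non-empty factor $y$ of $w$,
\begin{equation}\label{eq:end}
\pi(w)\in F(y)\quad\Longrightarrow\quad \mbox{$w$ ends with $y$ or $\tilde y$.}
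\end{equation}

The main step is to lead a word back to one of its factors quickly, while controlling the palindromes created on the way.

\begin{lmm}\label{L:return}
Let $y$ be a non-empty factor of a rich word $w$, with $\pi(w)\notin F(y)$. Then $w$ is a prefix of a rich word $w'$ on the same letters such that:
\begin{itemize}
\item[$a)$] $w'$ ends with $\tilde y$, and $|w'|\le2|w|$;
\item[$b)$] every word in $\Pal(w')\setminus\Pal(y)$ has a central factor in $\Pal(w)\setminus\Pal(y)$.
\end{itemize}
If $\tilde y\notin F(w)$ and $w=w_1yw_2$, we may also require $|w'|\le|w|+|yw_2|$.
\end{lmm}

\begin{proof}
Write $w=tp$ with $p=\pi(w)$. Condition $b)$ is trivial for palindromes that already occur in $w$.

\medskip
\noindent{\it Case $1$: some occurrence of $y$ starts inside $t$.} Let $s$ be the suffix of $t$ that starts at this position. By Lemma~\ref{L:reflect}, $w'=w\tilde s$ is rich and its new palindromes have $p$ as a central factor. Since $sp$ begins with $y$, the word $w'$ ends with $\tilde y$.

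If $\tilde y\notin F(w)$, then $y\notin F(p)$, so every occurrence of $y$ starts inside $t$. This gives the last assertion.

\medskip
\noindent{\it Case $2$: every occurrence of $y$ lies in the suffix $p$.} Then $p$ is not a prefix of $w$, since otherwise the leftmost occurrence of $y$ could be moved left by $|t|$ places. So $w$ is not a palindrome, and $p=\lps(w)$ is unioccurrent.

Among the occurrences of palindromes in $w$ that cover the last letter of $t$, take those that start furthest left, and let $q$ be the longest of them. The suffix of $w$ starting there has the form
\[
z=sp=qf,
\]
where $s$ is a non-empty suffix of $t$ and $|s|\le|q|$. The word $f$ is non-empty because $p=\lps(w)$; let $b$ be its first letter.

Since $q=\lpp(z)$, there is no later occurrence of $q$ in $w$. There is no earlier one either: it would give a complete return to $q$, which is a palindrome starting further left and covering the last letter of $t$. So $q$ is unioccurrent in $w$. In particular it is not a factor of $p$, and hence not a factor of $y$. Its occurrence is not preceded by $b$, again by the choice of $q$. Thus $bqb\notin F(w)$.

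By Lemma~\ref{L:reflect}, $w\tilde s$ is rich, and it ends with $\tilde z=\tilde fq$. If $bqb$ were one of its new palindromes, then $p$ would be a central factor of $q$, and would occur twice in $w$. So Lemma~\ref{L:reflect} applies again, and $w''=w\tilde sf$ is rich. Each of its palindromes not occurring in $w$ has $p$ or $q$ as a central factor. Moreover, $w''$ ends with $qf=sp$, and
\[
|w''|-|w|=|s|+|f|\le|q|+|f|\le|w|.
\]
The last occurrence of $\tilde y$ in $w$ lies in the suffix $p$. Its copy in the suffix $p$ of $w''$ ends further right, hence beyond the end of $w$. We cut $w''$ at the end of this copy to obtain $w'$.
\end{proof}

Now assume \eqref{eq:common}. If $\lambda=0$, then $uv$ is rich by Lemma~\ref{L:glue}. So let $\lambda\ge1$.

Call a rich word \emph{safe for $u$} if it begins with $u$ or $\tilde u$, and each of its non-empty palindromes outside $\Pal(x)$ has a central factor in $\Pal(u)\setminus\Pal(x)$. Define safety for $v$ likewise. The words $u$ and $v$ are themselves safe, and Lemma~\ref{L:return} with $y\in[x]$ produces safe words.

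Let $u'$ and $v'$ be safe for $u$ and $v$, with $u'$ ending in some $y\in[x]$ and $v'$ ending in $\tilde y$. A common non-empty palindrome outside $\Pal(x)$ would have one central factor in $\Pal(u)\setminus\Pal(x)$ and another in $\Pal(v)\setminus\Pal(x)$. The shorter of the two would occur in both $u$ and $v$, contrary to \eqref{eq:common}. By Lemma~\ref{L:glue}, overlapping $u'$ with the reversal of $v'$ along $y$ therefore gives a rich word of length $|u'|+|v'|-\lambda$. We call it the \emph{join} of $u'$ and $v'$.

\medskip
\noindent{\it Case $1$: one of $u,\tilde u,v,\tilde v$ ends with $x$ or $\tilde x$.} It suffices to find a word $h$ as in Lemma~\ref{L:orient} with $|h|\le|u|+|v|+\max(|u|,|v|)$. For this purpose we may exchange $u$ and $v$, and reverse any of $u$, $v$, $x$. So assume that $u$ ends with $x$ and that $x\in F(v)$.

If $\pi(v)\notin F(x)$, we join $u$ with the word obtained from $(v,x)$ by Lemma~\ref{L:return}. If $v$ ends with $\tilde x$, we join $u$ with $v$.

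Otherwise \eqref{eq:end} shows that $v$ also ends with $x$, and $x\ne\tilde x$. The roles of $u$ and $v$ are now symmetric, so we may assume that both $\pi(u)$ and $\pi(v)$ are factors of $x$. Then both equal $p=\lps(x)$. Write $x=tp$, and let $c$ be the last letter of $t$. The word $cpc$ occurs in neither $u$ nor $v$. By Lemma~\ref{L:reflect}, $u\tilde t$ is rich and none of its new palindromes occurs in $v$. It ends with $\tilde x$, so Lemma~\ref{L:glue} lets us overlap it with $\tilde v$. The result has length at most $|u|+|v|$.

\medskip
\noindent{\it Case $2$: none of $u,\tilde u,v,\tilde v$ ends with $x$ or $\tilde x$.} By \eqref{eq:end}, Lemma~\ref{L:return} applies to each of these four words and to each member of $[x]$ that it contains.

If $u$ and $v$ contain the same word $y\in[x]$, we join the words obtained from $(u,y)$ and $(\tilde v,\tilde y)$. The join begins with $u$, ends with $v$, and has length at most $2|u|+2|v|$.

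Otherwise we may write $u=u_1xu_2$ and $v=v_1\tilde xv_2$, with $\tilde x\notin F(u)$ and $x\notin F(v)$. We use the last assertion of Lemma~\ref{L:return}. Joining the words obtained from $(u,x)$ and $(v,\tilde x)$, or those obtained from $(\tilde u,\tilde x)$ and $(\tilde v,x)$, gives rich words of lengths at most
\[
|u|+|v|+\lambda+|u_2|+|v_2| \qquad\mbox{and}\qquad |u|+|v|+\lambda+|u_1|+|v_1|.
\]
These two numbers add up to $3(|u|+|v|)$. So one of the joins has length at most $\frac32(|u|+|v|)$, and Lemma~\ref{L:orient} adds at most $\frac12(|u|+|v|)$. This proves (IV).

\subsection{(III) is equivalent to (II)}

Condition (II) is unchanged when $v$ is reversed. If it holds, then $u$ is compatible with $v$ and also with $\tilde v$, and (III) follows from Proposition~\ref{P:known}$\,iii)$.

Conversely, assume (III). We may suppose that $u$ and $v$ have a common non-empty palindrome. Let $y$ be a shortest factor of $u$ containing all their common palindromes. Deleting the first letter of $y$ destroys some common palindrome $p$, which is thus a unioccurrent prefix of $y$. A longer palindromic prefix would contain $p$ twice, so $p=\lpp(y)$. Likewise $q=\lps(y)$ is a common palindrome and is unioccurrent in $y$.

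If one of $p,q$ is a factor of the other, then unioccurrence forces $y=p=q$, so $y\in F(v)$. If not, let $z$ be a shortest factor of $v$ containing both $p$ and $q$. The same reasoning gives $\{\lpp(z),\lps(z)\}=\{p,q\}$, so $y\in[z]$ by (III). In both cases $|\Pal(u)\cap\Pal(v)|\le|y|\le\lambda$, which gives (II). The proof of Theorem~\ref{T:main} is complete. \qed

\section{Proof of Theorem~\ref{T:sets}}

\subsection{The least defect}

The lower bound is Proposition~\ref{P:cycles}. For the upper bound we use induction on $k$, the case $k=1$ being trivial. Choose two members $u,v$ of $U$ for which $\lambda=\lambda(u,v)$ is greatest. Write $u=u_1xu_2$ and $y=y_1xy_2$, where $y\in[v]$ and $|x|=\lambda$. Using three new letters $a,b,c$, put
\[
w=u\;a\;\tilde u_2\,\tilde x\,\tilde y_1\;b\;y\;c\;\tilde y .
\]
This word contains $u$ and $v$. The number of its palindromes centred on $a$, $b$ or $c$ is at least
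\[
(|u_2|+\lambda+1)+(|y_1|+\lambda+1)+(|y|+1)=|w|-|u|-|v|+\lambda.
\]
Let $U'$ be $U$ with $u$ and $v$ replaced by $w$. Some spanning tree of greatest weight on $U$ contains the edge $uv$, and contracting this edge shows that $\tau(U')\ge\tau(U)-\lambda$. Hence $\Delta(U')\le\Delta(U)$ by \eqref{eq:Delta}, and the induction hypothesis applied to $U'$ proves $i)$.

\subsection{A short rich word on the given letters}

Assume that $\Delta(U)=0$. We first complete the forests $G_j(U)$ to trees, adding as few palindromes as the construction allows.

\begin{lmm}\label{L:complete}
There is a set $K\supseteq L(U)$ of words on the letters of $U$, closed under factors and reversal, with the following properties. Every word of $K$ is a proper prefix of another, every $G_j(K)$ is a tree, and $K$ has at most $4kN$ words of length $N$ for each $N\ge n$.
\end{lmm}

\begin{proof}
We construct the sets $K_j$ of words of length $j$. Let $K_0$ consist of the empty word, and $K_1$ of the letters of $U$. Suppose $K_j$ and $K_{j+1}$ are known, and that every word of $K_j$ extends on each side to a word of $K_{j+1}$.

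For each class $[x]$ in $K_j$, the set $K_{j+1}$ determines the vertices of $E(x)$. The words $axb\in L(U)$ form a forest on these vertices, by Proposition~\ref{P:local}. Extend this forest to a spanning tree, keeping it bipartite if $x\ne\tilde x$. Put into $K_{j+2}$:
\begin{itemize}
\item the words corresponding to the edges of this tree, and their reversals;
\item the palindromes $axa$ that belong to $L(U)$;
\item the palindrome $axa$, if $x$ is a palindrome and $a$ is the only vertex of $E(x)$.
\end{itemize}
Every word of $K_{j+1}$ now extends on each side. By Proposition~\ref{P:local} and induction, all the graphs $G_j(K)$ are trees.

A palindrome of $K\setminus L(U)$ can arise only from the third rule, which extends each palindrome in at most one way. Its longest central factor $x$ in $L(U)$ has no interior occurrence in any member of $U$. Indeed, $bxc\in L(U)$ would force $b=c=a$, and hence $axa\in L(U)$.

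Each $u\in U$ contains at most two palindromes with no interior occurrence in $u$. These are among $\pi(u)$ and $\pi(\tilde u)$ if $u\neq\tilde u$, and among $u$ and $\pi(u)$ otherwise. So there are at most $2k$ possibilities for $x$, and each gives at most $N/2$ new palindromes of length at most $N$. As $|\Pal(U)|\le kn$, the set $K$ has at most $2kN$ non-empty palindromes of length at most $N$.

Let $\rho(j)$ and $P(j)$ count the classes and the palindromes in $K_j$. Since $G_j(K)$ is a tree, $\rho(j+1)-P(j+1)=\rho(j)-1$. Hence
\[
\rho(N)=1-N+\sum_{j=1}^N P(j)\le 2kN,
\]
and $|K_N|\le 2\rho(N)\le4kN$.
\end{proof}

Next we cover one of these trees by complete returns.

\begin{lmm}\label{L:cover}
For $N=n$ or $N=n+1$, there exist a palindrome $r\in K_N$ and a set $\cR$ of palindromes, each a complete return to $r$ of length at most $N+8kN$, with the following properties. All the graphs $G_j(\cR)$ are forests, and every word of $K_N\setminus\{r\}$ occurs in a member of $\cR$.
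\end{lmm}

\begin{proof}
Let $\Gamma_N$ be the ordinary directed Rauzy graph, with vertex set $K_N$ and edge set $K_{N+1}$. Call a palindromic vertex or edge a \emph{mirror}. Every path in $\Gamma_N$ can be continued. Until it meets a mirror, its image in $G_N(K)$ does not backtrack, because $[ax]=[xb]$ only when $x$ is a palindrome. Since $G_N(K)$ is a finite tree, the path must meet a mirror. Applying this to $\Gamma_n$, we find a palindrome $r$ of length $N\in\{n,n+1\}$.

We grow $\cR$ together with a subtree $T$ of $G_N(K)$, starting from $\cR=\emptyset$ and $T=\{[r]\}$. The members of $\cR$ will be labels of closed paths in $\Gamma_N$ whose images cover exactly $T$. We also maintain, for each $y$ with $[y]\in T$, a path $g_y$ from $r$ to $y$ without repeated vertices, whose label is $r$ or a prefix of a member of $\cR$.

If $T\ne G_N(K)$, choose an edge $[yb]$ leaving $T$, with $[y]\in T$. Follow $g_y$, then the edge $yb$, and continue until the first mirror. Then return to $r$ along the reversal of the path just followed, traversing a palindromic edge only once if that is the mirror. Let $h$ be the label of this closed path. It is a palindrome.

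The vertices strictly between the edges $yb$ and $b\tilde y$ have classes outside $T$, and each is visited exactly once. Hence $h$ is a complete return to $r$, and its prefixes supply the paths $g_z$ for these new vertices $z$. The first half of the path has no repeated vertex, so $|h|\le N+2|K_N|\le N+8kN$. We add $h$ to $\cR$ and enlarge $T$ accordingly.

It remains to check that no cycle appears in $G_j(\cR)$. For $j\le N$, this graph is a subgraph of the tree $G_j(K)$. Let $j>N$, and call the edges of the path from $yb$ to $b\tilde y$ inclusive \emph{fresh}. Each fresh edge occurs once in $h$, and in no earlier member of $\cR$.

Read the factors of $h$ of length $j$ from left to right, as long as their centres do not pass the centre of $h$; the remaining ones are their reversals. The first few, if any, lie in the label of $g_y$, so they trace a walk in the old graph. Each subsequent one contains a fresh edge. It is therefore new and unioccurrent in $h$, so these factors lie in pairwise distinct new classes. Thus $G_j(\cR)$ gains only a path of new vertices, attached to the old graph at no more than one vertex. It remains a forest.
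\end{proof}

The returns cannot be concatenated in an arbitrary order, but the lexicographic order works.

\begin{lmm}\label{L:sort}
Let $r$ be a non-empty palindrome. Let $rf_1,\dots,rf_s$ be palindromes that are complete returns to $r$, with $f_1<\dots<f_s$ lexicographically. If $\Delta(\{rf_1,\dots,rf_s\})=0$, then $w=rf_1\cdots f_s$ is rich.
\end{lmm}

\begin{proof}
Since $rf_i=\tilde f_ir$, the word $w$ consists of the given returns, overlapping along copies of $r$. It has no other occurrence of $r$. By Proposition~\ref{P:local}, it suffices to show that each extension graph $E(x)$ of $L(\{w\})$ is a forest.

If $x$ does not contain $r$, then every word $axb\in L(\{w\})$ is a factor of one of the returns. So $E(x)$ is a forest by hypothesis.

If $x$ contains $r$ at least twice, then it contains one of the returns, and this return is unioccurrent in $w$. So each of $x$ and $\tilde x$ occurs at most once, and $E(x)$ has at most two edges.

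Finally, suppose $x=\tilde yrz$ contains $r$ exactly once. For a word $t$, let $I(t)$ be the set of indices $i$ such that $f_i$ begins with $t$. This set is an interval. An edge $axb$ of $E(x)$ requires two consecutive indices, one in $I(ya)$ and the other in $I(zb)$.

If $y=z$, the intervals $I(ya)$ are pairwise disjoint, so $E(x)$ is a subgraph of a path. If $y\ne z$, then $x\ne\tilde x$, and by symmetry we may assume $|y|\le|z|$. Unless $ya$ is a prefix of $z$, the intervals $I(ya)$ and $I(z)$ are disjoint, so at most one pair of consecutive indices connects them. Hence all left letters except possibly one have degree at most one, and $E(x)$ has no cycle.
\end{proof}

We can now prove $ii)$. Extend each $u\in U$ to a word of $K_N$. If $\cR$ is empty, then $r$ itself contains all members of $U$. It is rich by Proposition~\ref{P:cycles}, since each $G_j(\{r\})$ is a subgraph of a tree. Otherwise, select at most $k$ members of $\cR$ that together contain all members of $U$. By Lemma~\ref{L:sort}, they combine into a rich word of length at most $N+8k^2N\le9k^2(n+1)$. \qed

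\section{Some consequences and remarks}

\begin{crllr}
Over a fixed alphabet, the compatibility of two words can be decided in linear time. For a family $U$ of total length $m$, the number $\Delta(U)$ can be computed in time $O(m\log m)$.
\end{crllr}

\begin{proof}
A palindromic tree \cite{RS} counts the distinct palindromes of a family in time $O(m\log m)$, and in linear time over a fixed alphabet. The number $\lambda(u,v)$ is found in linear time from a suffix tree of $u$, $v$ and $\tilde v$ \cite{G}.

For $\tau(U)$, build the suffix array of the members of $U$ and their reversals, with the lengths of the common prefixes of consecutive suffixes. Suffixes beginning with a given word are consecutive in this array. So it suffices to run Kruskal's algorithm on the $O(m)$ pairs of consecutive suffixes.
\end{proof}

\begin{crllr}
A finite family of words over $d$ letters is compatible if and only if every subfamily of at most $2d$ words is compatible.
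\end{crllr}

\begin{proof}
A cycle in an extension graph has at most $2d$ edges, and each edge is supplied by one word. Now apply Proposition~\ref{P:local} and Theorem~\ref{T:sets}.
\end{proof}

Pairwise compatibility does not suffice, as the words $ab$, $bc$, $ca$ show.

\begin{rmrk}
The reversal in condition (III) is needed. The words $u=001011$ and $v=1100$ are rich, and no two distinct factors, one of $u$ and one of $v$, have the same longest palindromic prefix and suffix. Yet $u$ and $v$ share four non-empty palindromes while $\lambda(u,v)=3$. So the condition of \cite[Prop.~2.6]{V} is not sufficient as stated, and it becomes sufficient when it is also imposed on $(u,\tilde v)$.
\end{rmrk}

We finish by showing that our length bounds cannot be essentially improved. The first example uses increasing run lengths, as do the rich words of C.~Guo, J.~Shallit, and A.~M.~Shur \cite{GSS}.

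\begin{prpstn}
There are arbitrarily long compatible binary words $u,v$ such that every rich word containing both has length at least $2(|u|+|v|)-O(\sqrt{|u|+|v|})$.
\end{prpstn}

\begin{proof}
For $m\ge5$, let $x=0^210^31\cdots10^m$, $u=0x0$ and $v=1\tilde x1$. The non-empty palindromes of $x$ are
\[
0^j\ \ (1\le j\le m),\qquad 0^j10^j\ \ (0\le j<m),\qquad 0^j10^i10^j\ \ (3\le i<m,\ 0\le j<i).
\]
There are $|x|$ of them, and each has length less than $3m$. The word $u$ also contains $0^310^310^3$ and $0^{m+1}$, while $v$ also contains $1001$ and $10^m1$. Hence $u$ and $v$ are rich and satisfy (II).

Let $w$ be a rich word containing both. By Proposition~\ref{P:known}$\,ii)$, the letter following an occurrence of $x$ or $\tilde x$ equals the letter preceding the next such occurrence. So the occurrence of $x$ in $u$ and that of $\tilde x$ in $v$ are not consecutive. By alternation, at least two further occurrences lie between them. Two consecutive occurrences overlap, if at all, in a palindromic factor of $x$. Thus $|w|\ge4|x|-9m$, whereas $|u|+|v|=2|x|+4$ and $|x|\sim m^2/2$.
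\end{proof}

\begin{prpstn}
For infinitely many $k$, there is a compatible family of $k$ words of length $4$ such that every rich word on the same letters containing them has length greater than $k^2/16$.
\end{prpstn}

\begin{proof}
For $t\ge3$, take letters $a_0,\dots,a_t,c_1,\dots,c_t$. Call each $c_j$ a \emph{predecessor} of $a_0$, and call $a_{i-1}$ the predecessor of $a_i$. Let $U$ consist of the $k=4(t-1)$ words
\[
b\,a_ia_{i+1}a_{i+2},\qquad a_ia_ia_{i+1}a_{i+2},\qquad a_ia_ia_{i+1}a_i,
\]
where $0\le i\le t-2$ and $b$ is a predecessor of $a_i$. The extension graphs that have edges are as follows.
\begin{itemize}
\item The graph of the empty word is the tree joining each $a_i$ to its predecessors.
\item The graph $E(a_i)$, for $i<t$, is a star with centre $a_{i+1}$. Its leaves are the predecessors of $a_i$ and, if $i\le t-2$, the letter $a_i$.
\item The graph $E(a_ia_{i+1})$, for $i\le t-2$, is the tree with edges $(b,a_{i+2})$, $(a_i,a_{i+2})$ and $(a_i,a_i)$.
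\end{itemize}
So $U$ is compatible.

Let $w$ be a rich word on the same letters containing all members of $U$. Its extension graphs contain those above and have no cycles. In particular, distinct adjacent letters of $w$ are neighbours in the first tree.

Consider a factor $c_jyc_{j'}$ of $w$, where $j\ne j'$ and $y$ contains only letters $a_i$. Then $y$ begins with $a_0$, and acyclicity of $E(a_0)$ forces the next letter to be $a_1$. Suppose we have reached $ba_ia_{i+1}$, where $b$ is a predecessor of $a_i$ and $i\le t-3$. Continuing with $a_i$ would close a cycle in $E(a_ia_{i+1})$, and continuing with $a_{i+1}$ would close one in $E(a_{i+1})$. So the next letter is $a_{i+2}$. Hence $y$ begins with $a_0a_1\cdots a_{t-1}$.

As $w$ contains every $c_j$, it has at least $t-1$ disjoint occurrences of such factors $y$. Therefore $|w|\ge t(t-1)>k^2/16$.
\end{proof}

The proof of Theorem~\ref{T:sets}$\,i)$ introduces new letters, and part $ii)$ shows that they are unnecessary when $\Delta(U)=0$. We do not know the answer to the corresponding question for positive defect.

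\medskip
\noindent{\bf Question:} {\it Can one compute in polynomial time the least defect of a word that contains all members of $U$ and uses only their letters?}

\end{document}
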